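# Pseudorandom graphs are rigid almost up to Maxwell's bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krivelevich, Lew and Michaeli proved that every $(n,r,\lambda)$-graph with $\lambda\le 10^{-21}r$ is generically rigid in dimension $\lfloor 10^{-6}r\rfloor$. They asked whether $\lambda=o(r)$ forces rigidity in dimension $(1/2-o(1))r$. We prove that $\lambda\le 10^{-7}r$ already forces rigidity in dimension $r/2-O(\log r)$. More generally, nearly regular pseudorandom graphs of density bounded away from $1$ are rigid to within $O(\log r)$ of the largest dimension their number of edges allows. This also proves the Krivelevich–Lew–Michaeli conjecture on $G(n,p)$ and a conjecture of Haslegrave, Michaeli and Nixon.

## 1. Introduction

A graph is *$d$-rigid* if, for a generic placement of its vertices in $\mathbb R^d$, every continuous motion preserving the edge lengths preserves all pairwise distances. All graphs are considered $0$-rigid. For a graph $G$ with $n$ vertices and $m$ edges, let $\operatorname{rig}(G)$ be the largest $d\le n-1$ for which $G$ is $d$-rigid. Then $G$ is also rigid in all lower dimensions. Maxwell's edge count (see [1]) gives
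$$\operatorname{rig}(G)\le M(G):=\max\Big\{d\le n-1:\ dn-\tbinom{d+1}2\le m\Big\}.$$
Clearly $M(G)\ge\lfloor m/n\rfloor$. If $2m=(1+o(1))pn^2$ and $pn\to\infty$, then solving the quadratic gives
$$M(G)=(1+o(1))\,n\big(1-\sqrt{1-p}\big).\tag{1}$$

An *$(n,r,\lambda)$-graph* is an $r$-regular graph on $n$ vertices, with $r\geq 1$, whose non-trivial adjacency eigenvalues have absolute value at most $\lambda$.

### Previous results

* **Spectral expanders.** Krivelevich, Lew and Michaeli [11] proved that $\lambda\le10^{-21}r$ implies $\operatorname{rig}(G)\ge\lfloor10^{-6}r\rfloor$. They asked whether $\lambda=o(r)$ implies $\operatorname{rig}(G)\ge(1/2-o(1))r$.
* **Random regular graphs.** For fixed $d$, a random $r$-regular graph is $d$-rigid with high probability (whp) if $r\ge501d$ [10]. The conjectured condition is $r\ge 2d$ [9]. For fixed $r$ and $d$, Peled [13] determined the rank of the rigidity matrix up to $o(n)$, which does not give rigidity.
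* **Binomial random graphs.** Conjecture 1.11 of [9] states that whp $\operatorname{rig}(G(n,p))=(1-o(1))n(1-\sqrt{1-p})$ for $p=\omega(\log n/n)$. Peled and Peleg [14] proved this for $p=o(n^{-1/2})$. For larger $p$ it was known up to a constant factor [8, 10]. For $p=1/2$, Jordán, Liu and Villányi [8] obtained $(7/32-o(1))n$.
* **Very dense graphs.** Haslegrave, Michaeli and Nixon [6, Conjecture 1.7] conjectured that minimum degree $(1-o(1))n$ implies $\operatorname{rig}(G)=(1-o(1))n$.

### New results

**Theorem 1.1.** *There is an absolute constant $C$ such that every $(n,r,\lambda)$-graph $G$ with $\lambda\le10^{-7}r$ satisfies*
$$\operatorname{rig}(G)\ge \frac r2-C\log r.$$

The constant $1/2$ is best possible by (1). The theorem answers the question of [11] without requiring $\lambda/r\to0$. It follows from the next result, in which $A$ is the adjacency matrix, $J$ is the all-ones matrix, and $\|\cdot\|$ is the operator norm.

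**Theorem 1.2.** *For every $0<\varepsilon\le1/2$ there is a constant $C_\varepsilon$ with the following property. Let $G$ have $n$ vertices, let $p\le1-\varepsilon$, and let $r=pn\ge2$. Suppose that $\|A-pJ\|\le10^{-5}\varepsilon^2r$ and that all degrees lie in $[(1-\varepsilon/20)r,\,2r]$. Then*
$$M(G)-C_\varepsilon\log r\le\operatorname{rig}(G)\le M(G).$$

**Corollary 1.3.** *Consider a sequence of graphs and numbers $p\in(0,1]$ such that $pn\to\infty$, $\|A-pJ\|=o(pn)$, and all degrees are $(1+o(1))pn$. Then*
$$\operatorname{rig}(G)=(1+o(1))\,n\big(1-\sqrt{1-p}\big).$$
*In particular, this holds:*

1. *for $(n,r,\lambda)$-graphs with $\lambda=o(r)$, where $p=r/n$;*
2. *whp for $G(n,p)$ with $p=\omega(\log n/n)$;*
3. *for graphs of minimum degree $(1-o(1))n$, where $p=1$.*

Items 2 and 3 prove the conjectures on binomial random graphs and very dense graphs stated above. Random $r$-regular graphs have $\lambda=O(\sqrt r)$ whp (see [11, Theorem 6.1]). By Theorem 1.1, they therefore satisfy $\operatorname{rig}(G)\ge r/2-O(\log r)$ whp, for all $3\le r<n$. We do not remove the logarithmic term, so the exact conjecture for random regular graphs remains open.

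### Method

We study the space spanned by the columns of all stress matrices, through a parameter $\tau$ that measures how much of a space is supported on vertex neighbourhoods.

Section 3 bounds $\tau$ from below, for every graph, by counting the degrees of a Plücker vector. Sections 4–6 bound $\tau$ from above for pseudorandom graphs. Section 7 compares the two bounds. As the dimension decreases from $M(G)$, the codimension of the stress span falls to $O(n/r)$ within $O(\log r)$ steps. A splitting lemma turns this into exact rigidity.

## 2. Stresses and derivations

Let $G=(V,E)$ have $n$ vertices and $m$ edges. Write $N(u)$ for the neighbourhood of $u$, and $\mathbb R^U\subseteq\mathbb R^V$ for the space of vectors supported on $U$.

Let $1\le D\le n$, and let $X\in\mathbb R^{V\times D}$ be *generic*, meaning that its entries are algebraically independent over $\mathbb Q$. Denote its rows by $x_v$. Any $D$ of them are linearly independent, so
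$$\mathcal L(U):=\{z\in\mathbb R^U:X^Tz=0\}$$
has dimension $\max\{|U|-D,0\}$. For a subspace $Z\subseteq\mathcal L(V)$, put
$$Z[u]=Z\cap\mathbb R^{N(u)},\qquad \tau(Z)=\sum_{u\in V}\dim Z[u],\qquad b(Z)=n-D-\dim Z.$$
Thus $b(Z)$ is the codimension of $Z$ in $\mathcal L(V)$.

**Derivations.** A derivation is an additive map $\partial:\mathbb R\to\mathbb R$ satisfying $\partial(ab)=a\,\partial b+b\,\partial a$. Derivations form a real vector space, and we apply them to matrices entrywise. The values of a derivation on an algebraically independent set can be prescribed arbitrarily [12, Ch. VIII, §5]. Hence *every matrix in $\mathbb R^{V\times D}$ equals $\partial X$ for some derivation $\partial$.* Also,
$$X^T\partial z=-(\partial X)^Tz\qquad\text{for }z\in\mathcal L(V).\tag{2}$$

A *connection* is a map $\nabla z=\partial z+\Delta z$ on $\mathbb R^V$, where $\partial$ is a derivation and $\Delta$ is a diagonal matrix. It preserves every $\mathbb R^U$. Since $\nabla(az)=a\nabla z+(\partial a)z$, it induces an $\mathbb R$-linear map $Z\to\mathbb R^V/Z$ for every subspace $Z$.

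Call a subspace $Z\subseteq\mathcal L(V)$ **closed** if every connection with $\nabla Z\subseteq\mathcal L(V)$ satisfies $\nabla Z\subseteq Z$.

**Stresses.** We use the inner-product version of rigidity from low-rank matrix completion [7, 15]. A *flex* is a matrix $Q\in\mathbb R^{V\times D}$ whose rows satisfy
$$\langle q_u,x_v\rangle+\langle q_v,x_u\rangle=0\qquad\text{for all }uv\in E.$$
It is *trivial* if $q_v=\Theta x_v$ for all $v$, with $\Theta$ skew-symmetric.

A *stress* is a symmetric $V\times V$ matrix $\Omega$, supported on the edges of $G$, with $\Omega X=0$. In particular its diagonal is zero. Let $S(X)\subseteq\mathbb R^E$ be the space of stresses. The **stress span** $T_D\subseteq\mathcal L(V)$ is the span of the columns of all stresses. It is the orthogonal complement of the analogue of the shared stress kernel of Gortler, Healy and Thurston [5]. Put
$$\sigma_D=\dim S(X),\qquad s_D=\dim T_D,\qquad b_D=n-D-s_D.$$
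These numbers, and $\tau(T_D)$, do not depend on the choice of the generic matrix $X$.

Part (b) below is an infinitesimal form of an argument of Connelly [4]. Part (e) is a known link between completion and rigidity; see [7].

**Lemma 2.1.**

* (a) $\sigma_D\ge m-Dn+\binom D2$.
* (b) *The columns of every flex are orthogonal to $T_D$.*
* (c) *For $D<n$, we have $s_{D+1}\le s_D$ and $s_{D+1}\le\sigma_D-\sigma_{D+1}$.*
* (d) *$T_D$ is closed.*
* (e) *If every flex is trivial, then $G$ is $(D-1)$-rigid.*

*Proof.* (a) Stresses are the linear dependencies among the $m$ equations defining flexes. The trivial flexes form a space of dimension $\binom D2$.

(b) For a stress $\Omega$ and a derivation $\partial$, the matrix $\partial\Omega$ is symmetric and supported on edges. So for any flex $Q$,
$$0=\operatorname{tr}(Q^T(\partial\Omega)X)=-\operatorname{tr}(Q^T\Omega\,\partial X).$$
As $\partial X$ is arbitrary, $\Omega Q=0$.

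(c) Append a generic column $\xi$ to $X$. Then $S(X,\xi)$ is the kernel of the map $\Omega\mapsto\Omega\xi$ on $S(X)$. This gives the first inequality, and shows that the image of this map has dimension $\sigma_D-\sigma_{D+1}$.

Given $\Omega\in S(X,\xi)$ and $y\in\mathbb R^V$, choose $\partial$ with $\partial X=0$ and $\partial\xi=-y$. Then $\partial\Omega\in S(X)$ and $(\partial\Omega)\xi=\Omega y$. So the image contains $T_{D+1}$.

(d) Suppose that $\nabla=\partial+\Delta$ maps $T_D$ into $\mathcal L(V)$, and let $\Omega$ be a stress. The matrix $\Omega'=\partial\Omega+\Delta\Omega+\Omega\Delta$ is symmetric and supported on edges. Its columns $\nabla(\Omega e_v)+\Delta_{vv}\Omega e_v$ lie in $\mathcal L(V)$, so $\Omega'$ is a stress. Hence $\nabla(\Omega e_v)\in T_D$. The induced linear map $T_D\to\mathbb R^V/T_D$ thus vanishes on a spanning set.

(e) Write $x_v=t_v(a_v,1)$, so that $(a_v)$ is a generic configuration in $\mathbb R^{D-1}$. Given an infinitesimal motion $(\dot a_v)$ of $G$, put $q_v=t_v(\dot a_v,-\langle a_v,\dot a_v\rangle)$. For all pairs $u,v$,
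$$\langle q_u,x_v\rangle+\langle q_v,x_u\rangle=-t_ut_v\langle a_u-a_v,\dot a_u-\dot a_v\rangle.$$
So $Q$ is a flex. As it is trivial, both sides vanish for all pairs. The framework is therefore infinitesimally rigid, and hence rigid [1]. ∎

## 3. A lower bound on $\tau$ for every graph

Degree counts for polynomials attached to stresses go back to White and Whiteley [17]. We apply one to the whole stress space.

**Proposition 3.1.** *For every graph and every $1\le D\le n-2$,*
$$\tau(T_D)\ge2\sigma_{D+1}+(D+1)s_{D+2}.\tag{3}$$
*Consequently,*
$$\tau(T_D)\ge2m-Dn-3n-(D+1)b_{D+2}.\tag{4}$$

*Proof.* Put $k=D+1$ and $\sigma=\sigma_k$. For (3) we may assume $\sigma>0$, by Lemma 2.1(c). Let $P=(X,\xi)$ be generic with $k$ columns, and regard its entries as indeterminates.

The space $S(P)$ is defined over $\mathbb Q(P)$. Scale its Plücker vector
$$\Psi=(\Psi_B)_{B\subseteq E,\ |B|=\sigma}$$
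so that the coordinates are polynomials in $\mathbb Q[P]$ with greatest common divisor $1$. This determines $\Psi$ up to a nonzero rational factor.

*Step 1: homogeneity.* For $g\in GL_k(\mathbb Q)$ we have $S(Pg)=S(P)$, so $\Psi(Pg)$ is a constant multiple of $\Psi(P)$. Doubling and permuting columns shows that all nonzero $\Psi_B$ are homogeneous of one common degree $w$ in each column of $P$.

Let $\Delta$ be the diagonal matrix that doubles row $v$. Then $\Omega\in S(\Delta P)$ if and only if $\Delta\Omega\Delta\in S(P)$. So $(2^{\deg_B(v)}\Psi_B(\Delta P))_B$ is a constant multiple of $\Psi(P)$. Hence there is an integer $a_v$ such that each nonzero $\Psi_B$ is homogeneous of degree $a_v-\deg_B(v)$ in row $v$.

Computing the total degree by rows and by columns gives
$$\sum_va_v=2\sigma+kw.\tag{5}$$

*Step 2: $a_v\le\dim T_D[v]$.* A stress supported on the edges at $v$ is zero, as one sees from the rows $u\ne v$ of $\Omega P=0$. So some $B$ has $\Psi_B\ne0$ and $\deg_B(v)=0$.

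Take a rational matrix with nonzero row $v$ at which $\Psi_B$ does not vanish. By $GL_k(\mathbb Q)$-invariance, we may assume that this row is $(0,\dots,0,1)$. It follows that $\Psi_B$ has degree $a_v$ in the single variable $\xi_v$.

Let $\mathbb F$ be the field generated by the other entries of $P$. The space $S(P)$ is the kernel of $\Omega\mapsto\Omega\xi$ on $S(X)$. In a basis of $S(X)$ defined over $\mathbb F$, this map has a matrix $R_0+\xi_vR_1$ with $R_0,R_1$ over $\mathbb F$. Here $R_1$ represents $\Omega\mapsto\Omega e_v$, so $\operatorname{rank}R_1\le\dim T_D[v]$.

Choose a maximal independent set of rows of $R_0+\xi_vR_1$. Up to signs, its maximal minors are Plücker coordinates of the kernel, and they have degree at most $\operatorname{rank}R_1$ in $\xi_v$. Returning to edge coordinates is an $\mathbb F$-linear operation. So $S(P)$ has a Plücker vector over $\mathbb F[\xi_v]$ of degree at most $\operatorname{rank}R_1$. By Gauss's lemma, this vector is a multiple of $\Psi$ by an element of $\mathbb F[\xi_v]$. Thus $a_v\le\operatorname{rank}R_1$.

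*Step 3: $w\ge s_{k+1}$.* Append another generic column $\xi'$. The map $\Omega\mapsto\Omega\xi'$ on $S(P)$ has rank $\rho=\sigma_k-\sigma_{k+1}$. Choose linear functionals $f_1,\dots,f_\sigma$ on $\mathbb R^E$ that are independent on $S(P)$, with $f_i(\Omega)=(\Omega\xi')_{v_i}$ for $i\le\rho$ and suitable vertices $v_i$. The polynomial
$$F(t)=\big\langle f_1\wedge\dots\wedge f_\sigma,\ \Psi(X,\xi+t\xi')\big\rangle$$
satisfies $F(0)\neq0$.

Define $\tilde F$ in the same way, replacing $f_i$ by $\Omega\mapsto(\Omega\xi)_{v_i}$ for $i\le\rho$. For rational $t$, the matrix $(X,\xi+t\xi')$ is generic, and its stresses satisfy $\Omega\xi=-t\,\Omega\xi'$. Hence $\tilde F(t)=(-t)^\rho F(t)$. Since $\deg\tilde F\le w$, we get $w\ge\rho$, and $\rho\ge s_{k+1}$ by Lemma 2.1(c).

Steps 2 and 3 together with (5) prove (3). By Lemma 2.1(a), the right side of (3) is at least
$$2m-2kn+k(k-1)+k(n-k-1-b_{k+1})=2m-kn-2k-kb_{k+1}.$$
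This gives (4). ∎

## 4. A spectral upper bound on $\tau$

If $\|A-pJ\|\le\lambda$, then for vectors $y_u,y'_v$ in any Euclidean space,
$$\sum_{u,v}A_{uv}\langle y_u,y'_v\rangle\le p\Big\langle\sum_uy_u,\sum_vy'_v\Big\rangle+\lambda\Big(\sum_u|y_u|^2\Big)^{1/2}\Big(\sum_v|y'_v|^2\Big)^{1/2}.\tag{6}$$

The next lemma is a standard fact about Brascamp–Lieb data [3]; we include a proof. Rescaling and then estimating a second moment is in the spirit of the design-matrix bounds of [2].

**Lemma 4.1.** *Let $\dim Z=s>0$ and $\tau(Z)=\mu s$. Suppose that $\tau(F)<\mu\dim F$ for all subspaces $0\ne F\subsetneq Z$. Then $Z$ has an inner product for which the orthogonal projections $\pi_u$ onto $Z[u]$ satisfy $\sum_u\pi_u=\mu I$.*

*Proof.* Fix a reference inner product. For a positive definite operator $g$ on $Z$ with $\det g=1$, let $f(g)=\sum_u\log\det g_u$, where $g_u$ is the compression of $g$ to $Z[u]$.

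Consider a sequence of such operators leaving every compact set. Their eigenvalues $\gamma_1\le\dots\le\gamma_s$ satisfy $\gamma_s/\gamma_1\to\infty$. Pass to a subsequence along which orthonormal eigenbases converge. Let $F_i$ be the span of the first $i$ limit vectors, and put
$$B_u=\{i:F_i[u]\ne F_{i-1}[u]\}.$$
In the limit basis, the Plücker coordinate of $Z[u]$ indexed by $B_u$ is nonzero. The Cauchy–Binet formula and summation by parts give
$$f(g)\ge\sum_u\sum_{i\in B_u}\log\gamma_i-O(1)=\sum_{i=1}^{s-1}\big(\mu i-\tau(F_i)\big)\log\frac{\gamma_{i+1}}{\gamma_i}-O(1)\to\infty.$$
So $f$ attains its minimum.

Use the minimizing inner product. Stationarity says that $\sum_u\operatorname{tr}(\pi_uH)=0$ for every traceless self-adjoint $H$. Thus $\sum_u\pi_u$ is scalar, and its trace is $\mu s$. ∎

Call a subspace $Z\subseteq\mathcal L(V)$ **light** if $\tau(Z)\le\frac D2\dim Z$, and **heavy** otherwise.

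**Proposition 4.2.** *Suppose that $\|A-pJ\|\le\lambda$, where $0<p<1$, and put $r=pn$. Assume that $D':=(1-p)D-3\lambda\ge0$. Then every heavy subspace $Z\subseteq\mathcal L(V)$ satisfies*
$$\tau(Z)\le r\dim Z-nD'.$$

*Proof.* Among the nonzero subspaces of $Z$, take one that maximizes the ratio $\mu=\tau/\dim$ and, subject to this, has least dimension $s$. Then $\mu>D/2$. It suffices to prove
$$(r-\mu)s\ge nD'.\tag{7}$$
Indeed, (7) gives $r\ge\mu$, and then $\tau(Z)\le\mu\dim Z\le r\dim Z-nD'$.

So replace $Z$ by this subspace, and give it the inner product of Lemma 4.1. The ambient space $\mathbb R^V$ keeps its standard inner product. Let $\Pi$ be the standard orthogonal projection onto $Z^\perp$. Put
$$t_u=\dim Z[u],\qquad \tau=\sum_ut_u=\mu s,\qquad \zeta_v=1-\Pi_{vv}.$$
Then $0\le\zeta_v\le1$ and $\sum_v\zeta_v=s$.

*Step 1: genericity gives many deformations of $Z$.* Let $\mathcal H$ be the space of linear maps $\phi:Z\to Z^\perp$ such that $\phi(Z[u])\subseteq\Pi\,\mathbb R^{N(u)}$ for all $u$.

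Every derivation gives such a map, namely $\phi=\Pi\partial|_Z$. By (2), it satisfies $X^T\phi z=-(\partial X)^Tz$. As $\partial X$ is arbitrary, $\phi\mapsto X^T\phi$ maps $\mathcal H$ onto $\operatorname{Hom}(Z,\mathbb R^D)$. So we can choose
$$\phi_1,\dots,\phi_h\in\mathcal H,\qquad h=Ds,$$
orthonormal for the Hilbert–Schmidt inner product on $\operatorname{Hom}(Z,\mathbb R^V)$.

*Step 2: expansion limits their number.* Let $I_u$ and $\Gamma_u$ be the orthogonal projections of $\mathbb R^V$ onto $\mathbb R^{N(u)}$ and $\Pi\,\mathbb R^{N(u)}$, respectively. The operator $\Pi I_u\Pi$ is a positive semidefinite contraction whose range lies in that of $\Gamma_u$. Hence $R_u:=\Gamma_u-\Pi I_u\Pi$ is positive semidefinite, and
$$\operatorname{tr}R_u=(\deg u-t_u)-\sum_{v\in N(u)}(1-\zeta_v)=(A\zeta)_u-t_u.$$
Since $\Gamma_u\phi_j\pi_u=\phi_j\pi_u$ and $\Pi\phi_j=\phi_j$,
$$\mu h=\sum_{u,j}\|\phi_j\pi_u\|_{HS}^2=\sum_{u,j}\langle\phi_j,R_u\phi_j\pi_u\rangle+\sum_{u,j}\|I_u\phi_j\pi_u\|_{HS}^2.\tag{8}$$

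The operator $\phi\mapsto R_u\phi\pi_u$ on $\operatorname{Hom}(Z,\mathbb R^V)$ is positive semidefinite with trace $t_u\operatorname{tr}R_u$. By (6), the first sum on the right of (8) is therefore at most
$$t^TA\zeta-|t|^2\ \le\ p\tau s+\lambda\sqrt s\,|t|-|t|^2\ \le\ p\tau s+\lambda\tau-\frac{\tau^2}n+\frac{\lambda^2s}4.$$
For the last inequality, write $|t|=\tau/\sqrt n+y$ with $y\ge0$, and use $s\le n$ and $\lambda\sqrt s\,y-y^2\le\lambda^2s/4$.

For the second sum, define self-adjoint operators $\Sigma_v$ on $Z$ by
$$\langle z,\Sigma_vz\rangle=\sum_j(\phi_jz)_v^2.$$
Bessel's inequality gives $0\preceq\Sigma_v\preceq I$. Also $\sum_v\operatorname{tr}\Sigma_v=h$, so $\sum_v\|\Sigma_v\|_{HS}^2\le h$. By (6), the second sum is
$$\sum_{u,v}A_{uv}\operatorname{tr}(\pi_u\Sigma_v)\le p\mu h+\lambda\sqrt{\tau h}.$$

Substitute both bounds into (8) and divide by $\tau=\mu s$. Using $\mu>D/2$ and $\lambda\le D/3$, we obtain
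$$(1-p)D\le\frac{(r-\mu)s}n+\lambda+\frac{\lambda^2}{4\mu}+\lambda\sqrt{\frac D\mu}\le\frac{(r-\mu)s}n+3\lambda.$$
This is (7). ∎

## 5. Splitting closed subspaces

Call $Z$ **split** if $Z=\bigoplus_\alpha\mathcal L(V_\alpha)$ for some partition $(V_\alpha)$ of $V$.

**Lemma 5.1.** *If $Z$ is closed and $Z\cap\mathbb R^{V\setminus\{v\}}$ is closed for every $v$, then $Z$ is split.*

*Proof.* Let $K=Z^\perp$, and let $\circ$ denote the entrywise product. The set
$$\mathcal A=\{a\in\mathbb R^V:a\circ K\subseteq K\}$$
is a unital subalgebra of $\mathbb R^V$. It therefore consists of the functions that are constant on the parts of some partition $(V_\alpha)$. Both $K$ and $Z$ are the direct sums of their intersections with the spaces $\mathbb R^{V_\alpha}$.

Choose derivations $\partial_{v,i}$ such that $\partial_{v,i}X$ is the matrix unit in position $(v,i)$. By (2), $\partial_{v,i}$ maps the closed space $Z\cap\mathbb R^{V\setminus\{v\}}$ into $\mathcal L(V)$, and hence into itself. So there are vectors $h_{v,i}\in\mathbb R^V$ with
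$$\partial_{v,i}z\equiv z_vh_{v,i}\pmod Z\qquad\text{for all }z\in Z.$$
Fix $y\in K$, and define $a^i\in\mathbb R^V$ by $a^i_v=\langle h_{v,i},y\rangle$.

Let $y'\in K$. By (2), the derivation $\sum_vy'_v\partial_{v,i}$ maps $Z$ into $\mathcal L(V)$, and hence into $Z$. Pairing with $y$ gives $\sum_vz_vy'_va^i_v=0$ for all $z\in Z$. Thus $a^i\circ y'\in K$, and so $a^i\in\mathcal A$.

Next, fix $v$. By (2), the connection $z\mapsto\sum_iX_{vi}\,\partial_{v,i}z+z_ve_v$ maps $Z$ into $\mathcal L(V)$, and hence into $Z$. Pairing with $y$ gives
$$z_v\Big(y_v+\sum_ia^i_vX_{vi}\Big)=0\qquad\text{for all }z\in Z.\tag{9}$$

If all vectors of $Z$ vanish at $v$, then $e_v\in K$, so $e_v\in\mathcal A$. In this case $\{v\}$ is a part, and $\mathcal L(\{v\})=0$. On any other part $V_\alpha$, the functions $a^i$ are constant, so by (9) the vector $y$ agrees on $V_\alpha$ with a linear combination of the columns of $X$.

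Hence every $y\in K$ is orthogonal to every $\mathcal L(V_\alpha)$. It follows that $Z\cap\mathbb R^{V_\alpha}=\mathcal L(V_\alpha)$. ∎

**Lemma 5.2.** *Let $\ell\ge1$ be an integer. Suppose that for each $W\subseteq V$ with $|W|\le\ell$ we are given a closed subspace $Z_W\subseteq\mathcal L(V\setminus W)$ with $b(Z_W)<2\ell$. Suppose also that $Z_{W'}\subseteq Z_W$ whenever $W\subseteq W'$. Then some $Z_W$ is split.*

*Proof.* Take an inclusion-maximal $W$ with $|W|\le \ell$ and $b(Z_W)\ge2|W|$. The empty set qualifies, so such a set exists. Necessarily $|W|<\ell$.

If all vectors of $Z_W$ vanish at $v$, then $Z_W\cap\mathbb R^{V\setminus\{v\}}=Z_W$ is closed. Otherwise $v\notin W$, and this intersection is a hyperplane of $Z_W$ containing $Z_{W\cup\{v\}}$. By maximality,
$$b(Z_{W\cup\{v\}})\le2|W|+1\le b(Z_W)+1.$$
So the hyperplane equals $Z_{W\cup\{v\}}$, which is closed. Lemma 5.1 now applies. ∎

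## 6. Removing the additive error

Fix $0<\eta\le1/40$. In this section and the next, implied constants depend only on $\eta$. Call $G$ **good** if $r=pn$ is sufficiently large in terms of $\eta$ and
$$p\le1-20\eta,\qquad\|A-pJ\|\le\lambda:=\frac{\eta^2r}{100},\qquad\delta(G)\ge(1-2\eta)r.$$
Call an integer $D$ **admissible** if $r/3\le D\le M(G)-1/\eta$. Throughout this section, $G$ is good and $D$ is admissible.

**Basic estimates.** Write $M=M(G)$. We have $|2m-rn|\le\lambda n$ and $Mn/2\le m$. Therefore
$$0.49r\le M\le(1+\eta)r\le(1-19\eta)n.\tag{10}$$
Decreasing $d\le M$ by one lowers $dn-\binom{d+1}2$ by $n-d\ge19\eta n$. Hence
$$\sigma_D\ge m-Dn+\tbinom D2\ge19n-D\ge n.\tag{11}$$
In particular $D(2n-D)\le2m$. With (10), this gives $(1+19\eta)D\le(1+\eta)r$. It follows that
$$D\le(1-8\eta)r,\qquad \tau_0:=\tau(\mathcal L(V))=2m-Dn\ge\max\{D(n-D),\,6\eta rn\}.\tag{12}$$
Moreover, $D'=(1-p)D-3\lambda\ge6\eta r$, and
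$$r(n-D)-nD'=n(r-D)+3\lambda n\le\tau_0+4\lambda n.$$
By (12) and Proposition 4.2, we obtain
$$\tau(Z)\le\tau_0/2\le\tau_0-3\eta rn\qquad\text{if $Z$ is light},\tag{13}$$
$$\tau(Z)\le r\dim Z-nD'\le\tau_0-r\,b(Z)+4\lambda n\qquad\text{if $Z$ is heavy}.\tag{14}$$

Call $U\subseteq V$ **small** if $|U|\le\eta n/2$. Let $U^*$ be the set of vertices with more than $\eta r$ neighbours in $U$. For small $U$, (6) gives $\eta r|U^*|\le\frac{\eta r}2|U^*|+\lambda\sqrt{|U||U^*|}$. Hence
$$|U^*|\le|U|/4.\tag{15}$$
Every vertex outside $U^*$ has at least $(1-3\eta)r>D$ neighbours outside $U$.

**Lemma 6.1.** *If $Z$ is split and $\tau(Z)\ge\tau_0-\eta rn/8$, then $Z\supseteq\mathcal L(V\setminus U)$ for some small set $U$.*

*Proof.* Both $\tau$ and dimension are additive over the summands $\mathcal L(V_\alpha)$. By (13), the summands cannot all be light. If at least two were heavy, we would have
$$\tau(Z)\le r\dim Z-2nD'\le\tau_0+4\lambda n-6\eta rn,$$
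a contradiction.

So exactly one summand, say $\mathcal L(V\setminus U)$, is heavy. It has codimension $|U|$ in $\mathcal L(V)$, and the other summands have total dimension at most $|U|$. By (14),
$$\tau(Z)\le\tau_0-r|U|+4\lambda n+D|U|/2.$$
Thus $r|U|/2\le\eta rn/8+4\lambda n$, and $U$ is small. ∎

We now remove the term $4\lambda n$ from (14). This is what allows $\lambda/r$ to be a fixed constant.

**Proposition 6.2.** *Put $\Lambda=(1-4\eta)r$. Every heavy subspace $Z\subseteq\mathcal L(V)$ satisfies*
$$\tau(Z)\le\tau_0-\Lambda\,b(Z).$$

*Proof.* Let $\Phi(Z)=\tau(Z)-\tau_0+\Lambda b(Z)$. By (13) and (14),
$$\Phi(Z)\le4\lambda n-4\eta r\,b(Z)\qquad\text{if $Z$ is heavy or }b(Z)\le\eta n.\tag{16}$$
The right side is negative when $b(Z)>\eta n$. So it suffices to show that $\Phi\le0$ on the class $\mathcal C$ of subspaces with $b(Z)\le\eta n$. Since $(Z+Z')[u]\supseteq Z[u]+Z'[u]$, we have
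$$\Phi(Z+Z')+\Phi(Z\cap Z')\ge\Phi(Z)+\Phi(Z').\tag{17}$$

Let $\ell=\lfloor\eta n/32\rfloor$. For $|W|\le\ell$, let $Z_W$ maximize $\Phi$ among the members of $\mathcal C$ contained in $\mathcal L(V\setminus W)$, and have largest dimension subject to this. We check the hypotheses of Lemma 5.2.

*Codimension.* The space $\mathcal L(V\setminus W)$ is itself a candidate. Using (6), we get
$$\Phi(Z_W)\ge\Lambda|W|-\sum_{v\in W}\deg v\ge-4\eta r\ell-\lambda n.$$
By (16), $b(Z_W)\le\ell+\eta n/80<2\ell$. It follows also that
$$\tau(Z_W)\ge\tau_0-2r\ell-\lambda n\ge\tau_0-\eta rn/8.\tag{18}$$

*Monotonicity.* Let $W\subseteq W'$. The space $Z_W\cap Z_{W'}$ has codimension less than $4\ell$, so it is a candidate for $W'$. By (17), $\Phi(Z_W+Z_{W'})\ge\Phi(Z_W)$. The choice of $Z_W$ now gives $Z_{W'}\subseteq Z_W$.

*Closedness.* Write $Z=Z_W$. Suppose that $\nabla Z\subseteq\mathcal L(V)$, and let $\phi:Z\to\mathbb R^V/Z$ be the induced linear map. Let $Z^-=\ker\phi$, and define $Z^+\supseteq Z$ by $Z^+/Z=\operatorname{im}\phi$. Both spaces lie in $\mathcal L(V\setminus W)$, and $b(Z^+)+b(Z^-)=2b(Z)<4\ell$. So both are candidates.

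Since $\nabla$ preserves $\mathbb R^{N(u)}$,
$$\dim Z^+[u]\ge\dim Z[u]+\dim\phi(Z[u]),\qquad\dim Z^-[u]=\dim Z[u]-\dim\phi(Z[u]).$$
Hence $\Phi(Z^+)+\Phi(Z^-)\ge2\Phi(Z)$. So $Z^+$ is also a maximizer, which forces $Z^+=Z$. Thus $Z$ is closed.

By Lemma 5.2, some $Z_W$ is split. By (18) and Lemma 6.1, $Z_\varnothing\supseteq\mathcal L(V\setminus U)$ for some small $U$. Take such a set $U$ of least size, and put $Y=V\setminus U$.

Suppose that $U\ne\varnothing$. By (15), applied twice, there is a vertex $v\in U\setminus(U^*)^*$. It has more than $\Lambda$ neighbours $u\notin U^*$. Each such $u$ has at least $D$ neighbours in $Y$, so there is a vector $z\in\mathcal L(Y\cup\{v\})$ supported on $N(u)$ with $z_v\ne0$. As $\mathcal L(Y\cup\{v\})=\mathcal L(Y)+\mathbb Rz$, the minimality of $U$ gives $z\notin Z_\varnothing$.

Passing from $Z_\varnothing$ to $Z_\varnothing+\mathcal L(Y\cup\{v\})$ therefore lowers $b$ by one and raises $\tau$ by more than $\Lambda$. This contradicts the choice of $Z_\varnothing$. So $Z_\varnothing=\mathcal L(V)$, and the maximum of $\Phi$ on $\mathcal C$ is $0$. ∎

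## 7. Proof of Theorem 1.2

**Proposition 7.1.** *There is a constant $C_1=C_1(\eta)\ge1$ such that, if $G$ is good and $r/3\le D\le M(G)-C_1\log r$, then*
$$b_D\le\frac{2n}{\eta r}.$$

*Proof.* Suppose that $j$ and $j+1$ are admissible. We compare the dimensions $j+2$ and $j$.

If $T_j$ is light, then (3) and (11) give $\frac j2s_j\ge2n+(j+1)s_{j+2}$. Hence
$$s_j\ge2s_{j+2}+4n/r,\qquad\text{and in particular}\qquad b_j\le b_{j+2}.\tag{19}$$

If $T_j$ is heavy, then (4) and Proposition 6.2 give $\Lambda b_j\le(j+1)b_{j+2}+3n$. By (12), $j+1\le(1-8\eta)r\le(1-4\eta)\Lambda$. Hence $b_j\le(1-4\eta)b_{j+2}+4n/r$, that is,
$$b_j-\frac n{\eta r}\le(1-4\eta)\Big(b_{j+2}-\frac n{\eta r}\Big).\tag{20}$$

Let $k=\lceil\log_2r+(\log r)/(4\eta)\rceil$, and descend from $D+2k$ to $D$ in $k$ steps of size two. For large enough $C_1$, all these dimensions are admissible.

The quantity $s_j$ never decreases during the descent and is at most $n$. So (19) can occur at most $\log_2r$ times, and (20) occurs at least $(\log r)/(4\eta)$ times. The positive part of $b_j-n/(\eta r)$ starts at most $n$ and never increases. Each occurrence of (20) multiplies it by at most $e^{-4\eta}$. It therefore ends at most $n/r$. ∎

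*Proof of Theorem 1.2.* Put $\eta=\varepsilon/20$. By choosing $C_\varepsilon$ large, we may assume that $r$ is as large as we need. The hypotheses give
$$\|A-pJ\|\le\eta^2r/250,\qquad\delta(G)\ge(1-\eta)r.$$
In particular $G$ is good. Set
$$D=M(G)-\lceil2C_1\log r\rceil,\qquad\ell=\Big\lceil\frac{4n}{\eta r}\Big\rceil=O(n/r).$$
By (10), $D$ is admissible.

Fix a generic $X\in\mathbb R^{V\times D}$. For $|W|\le\ell$, let $Z_W\subseteq\mathcal L(V\setminus W)$ be the stress span of the graph obtained from $G$ by deleting all edges that meet $W$. These spaces are closed by Lemma 2.1(d), and they decrease as $W$ grows.

*Step 1: each $Z_W$ is large.* Start with $U=W$. While there is a vertex in $U^*\setminus U$, add one such vertex to $U$. At every stage $U\setminus W\subseteq U^*$. So whenever $U$ is small, (15) gives $|U|\le4\ell/3$. Since $4\ell/3+1\le\eta n/2$, induction shows that this bound holds throughout the process.

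Let $H=G-U$ for the final set $U$. Write $n'$ and $m'$ for its numbers of vertices and edges, and put $r'=pn'$. Then $r'=r-O(1)$ and $\delta(H)\ge(1-2\eta)r'$. The norm bound passes to principal submatrices, so $H$ is good.

All degrees in $G$ are at most $2r$, so $m'\ge m-O(n)$. As noted after (10), each unit decrease of $d\le M(G)$ lowers the Maxwell count by at least $19\eta n$. Hence $M(H)\ge M(G)-O(1)$.

Proposition 7.1 therefore applies to $H$ in dimensions $D$ and $D+2$. The space $Z_W$ contains the stress span of $H$, and $n'/r'=n/r$. Thus
$$b(Z_W)\le|U|+\frac{2n}{\eta r}\le\frac{4\ell}3+\frac\ell2<2\ell.$$
Applying (4) to $H$ also gives
$$\tau(Z_W)\ge2m'-Dn'-O(n)\ge\tau_0-O(n)\ge\tau_0-\eta rn/8.$$

By Lemmas 5.2 and 6.1, the stress span $Z_\varnothing$ of $G$ contains $\mathcal L(Y)$, where $Y=V\setminus U_0$ for some small set $U_0$.

*Step 2: every flex is trivial.* Let $Q$ be a flex. By Lemma 2.1(b), its columns are orthogonal to $\mathcal L(Y)$. So there is a $D\times D$ matrix $\Theta$ with $q_v=\Theta x_v$ for all $v\in Y$. For every edge $uv$ inside $Y$,
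$$x_u^T(\Theta+\Theta^T)x_v=0.$$
Each $v\in Y\setminus U_0^*$ has at least $D$ neighbours in $Y$, so $(\Theta+\Theta^T)x_v=0$. There are at least $(1-\eta)n\ge D$ such vertices. Hence $\Theta$ is skew-symmetric.

Subtract the corresponding trivial flex. The set $U_1=\{v:q_v\ne0\}$ is now contained in $U_0$. If it is nonempty, then (15) gives a vertex $v\in U_1\setminus U_1^*$. This vertex has at least $D$ neighbours $u$ with $q_u=0$, and $\langle q_v,x_u\rangle=0$ for each of them. So $q_v=0$, a contradiction.

Thus every flex is trivial. By Lemma 2.1(e), $G$ is $(D-1)$-rigid. ∎

## 8. Proofs of Theorem 1.1 and Corollary 1.3

To handle densities near $1$, we thin the graph. Fix $q>0$. Suppose that $p\ge q$ and that all degrees of $G$ are $(p+o(1))n$. Keep each edge independently with probability $q/p$, obtaining a graph $G'$ with adjacency matrix $A'$.

By Chernoff's bound, whp all degrees of $G'$ are $(q+o(1))n$. The entries of $A'-\frac qpA$ above the diagonal are independent, centred and bounded by $1$. Hence $\mathbb E\operatorname{tr}(A'-\frac qpA)^4=O(n^3)$, and whp
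$$\|A'-qJ\|\le\tfrac qp\|A-pJ\|+o(n).\tag{21}$$
Clearly $\operatorname{rig}(G)\ge\operatorname{rig}(G')$.

*Proof of Theorem 1.1.* Put $p=r/n$, so that $\|A-pJ\|\le\lambda$. A graph with an edge has an eigenvalue at most $-1$. So $\lambda\ge1$, and in particular $r\geq 2$.

If $p\le4/5$, apply Theorem 1.2 with $\varepsilon=1/5$ and use $M(G)\ge\lfloor r/2\rfloor$.

If $p>4/5$, we may assume that $n$ is large, by increasing $C$. Thin the graph with $q=4/5$. By (21), Theorem 1.2 applies to $G'$ with $\varepsilon=1/5$. By (1),
$$\operatorname{rig}(G)\ge\big(1-1/\sqrt5-o(1)\big)n>r/2.\qquad∎$$

*Proof of Corollary 1.3.* The upper bound follows from (1). For the lower bound, we may pass to a subsequence along which $p$ converges. If the limit is less than $1$, apply Theorem 1.2 and (1). If the limit is $1$, thin the graph with $q=1-\varepsilon$ for a fixed $\varepsilon\in(0,1/2]$. Theorem 1.2 then gives $\operatorname{rig}(G)\ge(1-\sqrt\varepsilon-o(1))n$, and $\varepsilon$ is arbitrary.

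It remains to check the hypotheses in the three listed cases.

1. Here $\|A-pJ\|\le\lambda=o(r)$, and $\lambda\ge1$ forces $r\to\infty$.
2. Chernoff's bound gives the degree condition. The matrix Bernstein inequality [16] gives the standard estimate $\|A-pJ\|=O(\sqrt{np\log n})=o(np)$ whp.
3. The symmetric matrix $J-A$ is nonnegative with row sums $o(n)$, so $\|A-J\|=o(n)$. ∎

## References

1. L. Asimow and B. Roth, The rigidity of graphs, *Trans. Amer. Math. Soc.* 245 (1978).
2. B. Barak, Z. Dvir, A. Wigderson and A. Yehudayoff, Rank bounds for design matrices with applications to combinatorial geometry and locally correctable codes, *STOC* 2011.
3. J. Bennett, A. Carbery, M. Christ and T. Tao, The Brascamp–Lieb inequalities: finiteness, structure and extremals, *Geom. Funct. Anal.* 17 (2008).
4. R. Connelly, Generic global rigidity, *Discrete Comput. Geom.* 33 (2005).
5. S. Gortler, A. Healy and D. Thurston, Characterizing generic global rigidity, *Amer. J. Math.* 132 (2010).
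6. J. Haslegrave, P. Michaeli and A. Nixon, Rigidity of complements of bounded-degree graphs, arXiv:2609.05058.
7. B. Jackson, T. Jordán and S. Tanigawa, Combinatorial conditions for the unique completability of low-rank matrices, *SIAM J. Discrete Math.* 28 (2014).
8. T. Jordán, X. Liu and S. Villányi, Degree sum conditions for graph rigidity, arXiv:2510.25689.
9. M. Krivelevich, A. Lew and P. Michaeli, Rigid partitions: from high connectivity to random graphs, arXiv:2311.14451.
10. M. Krivelevich, A. Lew and P. Michaeli, Combinatorial sufficient conditions for graph rigidity and applications to random graphs, arXiv:2602.23713.
11. M. Krivelevich, A. Lew and P. Michaeli, Rigidity of expanders and pseudorandom graphs, arXiv:2608.21058.
12. S. Lang, *Algebra*, revised 3rd ed., Springer, 2002.
13. Y. Peled, On the $d$-rigidity phase transition in random graphs, arXiv:2605.25711.
14. Y. Peled and N. Peleg, On the rigidity of random graphs in high-dimensional spaces, arXiv:2412.13127.
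15. A. Singer and M. Cucuringu, Uniqueness of low-rank matrix completion by rigidity theory, *SIAM J. Matrix Anal. Appl.* 31 (2010).
16. J. Tropp, User-friendly tail bounds for sums of random matrices, *Found. Comput. Math.* 12 (2012).
17. N. White and W. Whiteley, The algebraic geometry of stresses in frameworks, *SIAM J. Algebraic Discrete Methods* 4 (1983).
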